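\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\bnbc}{\beta\mathbf{nbc}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[An elementary proof of the $\bnbc$-basis theorem]
{An elementary proof of the $\bnbc$-basis theorem for local systems on
hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Terao showed that the flag forms indexed by the $\bnbc$-bases of an
arrangement are a basis for the top cohomology of a nonresonant rank one local
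system on its complement. We give a short direct proof, under the same
hypotheses. An exchange argument for flags yields two spanning sets of
logarithmic forms. One is the desired basis. The other, applied with shifted
weights in another affine chart, reduces every rational form to a logarithmic
one. Neither Yuzvinsky's theorem nor the comparison theorem of Esnault,
Schechtman and Viehweg is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\ldots,H_n\}$ be a set of affine hyperplanes in $V=\C^\ell$,
ordered by their indices, and let $\alpha_i=0$ be an equation of degree one for
$H_i$. Write $M$ for the complement of their union. The nonempty intersections
of members of $\A$, together with $V$, are the \emph{flats}. They form a set
$L(\A)$, and their largest codimension $r$ is the \emph{rank} of $\A$. For a
flat $X$ let $\A_X$ consist of the hyperplanes containing $X$. Given weights
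$\la\in\C^n$, put $\om_i=d\alpha_i/\alpha_i$ and
\[
\om_\la=\sum_{i=1}^n\la_i\om_i,\qquad
\om_\la(X)=\sum_{H_i\in\A_X}\la_i\om_i,\qquad
\la(X)=\sum_{H_i\in\A_X}\la_i .
\]
The horizontal sections of $\nabla=d+\om_\la\wedge$ form a rank one local system
$\calL_\la$ on $M$. The $\om_i$ generate a graded $\C$-algebra $A^\cdot$ of
closed forms, and we usually omit the sign $\wedge$ in products.

The main theorem of Falk and Terao \cite[Thm.~3.9]{FaT1} gives a basis for
$H^r(M,\calL_\la)$ when no dense flat of the projective closure of $\A$ has a
nonnegative integer weight. The basis consists of products
$\Xi(B)=\om_\la(X_1)\cdots\om_\la(X_r)$, one for each $\bnbc$-base $B$. It is
used in determinant formulas for hypergeometric integrals \cite{DoT1,EbM1}. The
purpose of this note is to prove this result, stated below as
Theorem~\ref{main}, by elementary means.

The proof in \cite{FaT1} passes through four spaces. Ziegler's shelling
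\cite{Zie1} gives a basis for the cohomology of the broken circuit complex. A
homotopy equivalence of Bj\"orner and Ziegler \cite{BjZ1} carries it to the
Folkman complex, and Yuzvinsky's resolution of sheaves \cite{Yuz1} carries it
to $H^r(A^\cdot,\om_\la\wedge)$. Finally this space is identified with
$H^r(M,\calL_\la)$ by the comparison theorem of \cite{ESV1,STV1}, which rests on
a normal crossing compactification, Deligne's theory of logarithmic connections
\cite{Del1}, and Hodge theory.

The algebraic part has other treatments. One can use the contravariant form of
Schechtman and Varchenko \cite{ScV1}, as in \cite[Remark~3.8]{FaT1}, or an
explicit isomorphism with the cochains of the broken circuit complex, as Orlik
and Terao do in \cite{OrT2}. See \cite[Section~7]{Lam1} for a matroid version,
and \cite{EuL1} for a different basis obtained by deletion and contraction. All
of these reach the local system through the comparison theorem.

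The present proof uses none of these results. It also needs neither the
Orlik--Solomon presentation of $A^\cdot$ nor its no-broken-circuit basis. We
show directly that the $\Xi(B)$ span, and then count dimensions. The only
imported facts are Cartan's Theorem~B and some standard topology, listed at the
start of section~4.

In section~2 we prove a lemma on sets of flags in which every entry can be
exchanged. In section~3 it gives two spanning sets for $A^r/\om_\la A^{r-1}$:
the $\Xi(B)$, and the flag forms whose vertex avoids a given hyperplane. The
second set lets us lower the order of a pole along that hyperplane. Numerators
are handled by writing them as sums of powers of linear forms and sending each
of these forms, in turn, to infinity. In section~4 we bound the dimension from
below by deletion and restriction, and the theorem follows.

Reducing poles by partial fractions and shifts of exponents goes back to Aomoto
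\cite{Aom1}. To our knowledge the reduction for arbitrary arrangements in
Proposition~\ref{poles}, and the use of Lemma~\ref{exchange} for both spanning
statements, are new. The other lemmas are known. They are credited where they
occur, and we include their proofs.

\section{Flags and $\beta$-systems}

Until Theorem~\ref{main} we assume $r=\ell$. A \emph{flag} is a chain of flats
$\xi=(X_1\subset\cdots\subset X_r)$ with $\dim X_k=k-1$. We call the point $X_1$
its \emph{vertex} and put $X_{r+1}=V$. A \emph{base} is a sequence
$B=(i_1<\cdots<i_r)$ such that $H_{i_1}\cap\cdots\cap H_{i_r}$ is a point. Its
flag $\xi(B)$ has entries $X_k=H_{i_k}\cap\cdots\cap H_{i_r}$.

\begin{definition}
The set $\bnbc(\A)$ consists of the bases $B$ such that, for $1\le k\le r$,
\begin{itemize}
\item[(N$_k$)] no $H_j$ with $j<i_k$ contains $X_k$;
\item[(P$_k$)] some $H_j$ with $j<i_k$ meets the line $\bigcap_{s\ne k}H_{i_s}$
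in exactly one point.
\end{itemize}
For $r=0$ it consists of the empty base.
\end{definition}

This agrees with the definition in \cite{Zie1,FaT1}. Condition (P$_k$) says that
$i_k$ can be replaced by a smaller index to give another base. Conditions
(N$_k$) say that $B$ contains no broken circuit, that is, no circuit with its
least element removed. Indeed, for $j<i_k$ we have $H_j\supseteq X_k$ exactly
when $j$ forms a circuit with a subset of $\{i_k,\ldots,i_r\}$.

Let $\A'=\A-\{H_n\}$, and call $H_n$ a \emph{separator} if $\A'$ has rank less
than $r$. Let $\A''$ be the arrangement in $H_n$ formed by the nonempty traces
$H_i\cap H_n$ with $i<n$. It has rank $r-1$. We index each of its members by the
least $i$ which produces it. The following recursion is
\cite[Thm.~1.5]{Zie1}.

\begin{lemma}[Ziegler]\label{recursion}
The set $\bnbc(\A)$ is empty when $H_n$ is a separator. When it is not,
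\[
\bnbc(\A)=\bnbc(\A')\sqcup\{(B'',n)\mid B''\in\bnbc(\A'')\}.
\]
\end{lemma}

\begin{proof}
Bases with $i_r<n$ exist only if $H_n$ is not a separator, and the conditions on
them do not involve $H_n$. Suppose $i_r=n$. Then (N$_r$) is automatic, and
(P$_r$) says that $H_n$ is not a separator. For $k<r$, condition (N$_k$) forces
$i_k$ to be the index of $H_{i_k}\cap H_n$ in $\A''$. Moreover $X_k$ and the
line in (P$_k$) lie in $H_n$, so both conditions depend on $H_j$ only through
its trace. They are therefore the conditions for $(i_1,\ldots,i_{r-1})$ to
belong to $\bnbc(\A'')$.
\end{proof}

\begin{definition}
A set $\Sigma$ of flags is \emph{closed} if, for every $\xi\in\Sigma$ and
$1\le k\le r$, some flag in $\Sigma$ differs from $\xi$ in the $k$th entry and
in no other.
\end{definition}

For example, the flags spanned by the faces of a bounded chamber of a real
arrangement form a closed set.

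\begin{lemma}\label{exchange}
Let $\Sigma$ be a nonempty closed set of flags.
\begin{enumerate}
\item[(i)] For each $H\in\A$, some flag in $\Sigma$ has its vertex outside $H$.
\item[(ii)] $\Sigma$ contains $\xi(B)$ for some $B\in\bnbc(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose a flag in $\Sigma$ has $X_{k+1}\not\subseteq H$, as every flag does
for $k=r$. The only possible $k$th entry contained in $H$ is $X_{k+1}\cap H$. So
after exchanging the $k$th entry if necessary, we have $X_k\not\subseteq H$.
Continue down to $k=1$.

(ii) We use induction on $n$, the case $n=r=0$ being trivial. By (i) some vertex
lies outside $H_n$, so $H_n$ is not a separator. If some flags in $\Sigma$ end
with $H_n$, then removing this last entry from them gives a nonempty closed set
for $\A''$. Induction and Lemma~\ref{recursion} finish this case.

Otherwise all last entries belong to $\A'$. For a flag in $\Sigma$ and $k<r$,
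exchanging $X_{k+1}$ for $X'_{k+1}$ shows that $X_k=X_{k+1}\cap X'_{k+1}$. By
descending induction on $k$, all entries of all flags in $\Sigma$ are flats of
$\A'$. Thus $\Sigma$ is a closed set for $\A'$, and induction and
Lemma~\ref{recursion} apply again.
\end{proof}

\section{Logarithmic and rational forms}

The \emph{flag form} of $\xi$, introduced by Varchenko \cite{Var1}, is
\[
\Xi(\xi)=\om_\la(X_1)\cdots\om_\la(X_r)\in A^r .
\]
We write $\Xi(B)$ for $\Xi(\xi(B))$. The next two lemmas are contained in the
work of Schechtman and Varchenko \cite{ScV1}. The contraction used for the
second is the familiar one for central arrangements, as in \cite{Yuz1}.

\begin{lemma}\label{relations}
Fix all entries of a flag except the $k$th. The sum of $\Xi(\xi)$ over all
choices of the $k$th entry lies in $\om_\la A^{r-1}$.
\end{lemma}

\begin{proof}
Put $\tau=\om_\la(X_{k+1})\cdots\om_\la(X_r)$. The differentials of the
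$\alpha_i$ which are constant on $X_{k+1}$ span a space of dimension
$r-k=\deg\tau$, so $\om_i\tau=0$ for these $i$. Every other $H_i$ contains
exactly one flat of codimension one in $X_{k+1}$, namely $H_i\cap X_{k+1}$. This
flat is a permitted $k$th entry if and only if $k=1$ or $H_i\supseteq X_{k-1}$.
Summing over the permitted entries $Z$ we get
\[
\sum_Z\om_\la(Z)\,\tau=
\begin{cases}
\om_\la\,\tau & \text{if } k=1,\\
\om_\la(X_{k-1})\,\tau & \text{if } k>1.
\end{cases}
\]
So the sum in the lemma is $\om_\la\tau$ for $k=1$. For $k>1$ it has the factor
$\om_\la(X_{k-1})$ twice, and is zero.
\end{proof}

A flat $X\ne V$ is \emph{dense} if $\A_X$ admits no decomposition as a product
of two nonempty arrangements. Equivalently, the equations of the members of
$\A_X$ cannot be divided into two nonempty sets whose linear spans meet only in
zero.

\begin{lemma}\label{flagsspan}
If $\la(X)\ne0$ for every dense flat $X$, then the flag forms span $A^r$.
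\end{lemma}

\begin{proof}
Let $\eta=\om_{j_1}\cdots\om_{j_p}\ne0$, so that
$X=H_{j_1}\cap\cdots\cap H_{j_p}$ is a flat of codimension $p$. We show by
induction on $p$ that $\eta$ is a linear combination of products
$\om_\la(Y_p)\cdots\om_\la(Y_1)$ with $X=Y_p\subset\cdots\subset Y_1$ and
$\codim Y_s=s$. This is trivial for $p=0$.

For $p>0$ choose an indecomposable factor of $\A_X$. It equals $\A_Y$ for a
dense flat $Y\supseteq X$. Take coordinates $(x,y)$, centered at a point of $X$,
in which the equations of $\A_Y$ involve only $x$ and those of $\A_X-\A_Y$ only
$y$. Let $\iota$ be contraction with $\sum_s x_s\,\partial/\partial x_s$. Then
$\iota\om_i=1$ for $H_i\in\A_Y$, and $\iota\om_i=0$ for $H_i\in\A_X-\A_Y$.
Applying $\iota$ to the identity $\om_\la(X)\,\eta=0$ gives
\[
\la(Y)\,\eta=\om_\la(X)\,\iota\eta .
\]
Here $\la(Y)\neq0$, and $\iota\eta$ is a signed sum of monomials obtained from
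$\eta$ by omitting one factor. Apply the induction hypothesis to them.
\end{proof}

\begin{proposition}\label{span}
Suppose $\la(X)\ne0$ for every dense flat $X$, and let $H\in\A$. Each of the
following families spans $A^r$ modulo $\om_\la A^{r-1}$:
\begin{enumerate}
\item[(i)] the forms $\Xi(\xi)$ for which the vertex of $\xi$ lies outside $H$;
\item[(ii)] the forms $\Xi(B)$ with $B\in\bnbc(\A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be spanned by $\om_\la A^{r-1}$ and the family in question, and let
$\Sigma=\{\xi\mid\Xi(\xi)\notin W\}$. A sum which lies in $W$ cannot have
exactly one term outside $W$, so $\Sigma$ is closed by Lemma~\ref{relations}. It
is then empty by Lemma~\ref{exchange}, and $W=A^r$ by Lemma~\ref{flagsspan}.
\end{proof}

We now bring in the hyperplane at infinity. Regard polynomials of degree at most
one on $V$ as linear forms on $\PP^\ell\supset V$, and put
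\[
\alpha_0=1,\qquad \om_0=0,\qquad \la_0=-(\la_1+\cdots+\la_n).
\]
Then $\alpha_0,\ldots,\alpha_n$ define a projective arrangement $\A_\infty$. Its
flats, dense flats and weights $\la(X)$ are defined as before, with the index
$0$ included. Density can be tested in any affine chart which meets the flat.
The nonresonance condition of \cite{STV1,FaT1} is
\begin{equation}\tag{$*$}\label{nonres}
\la(X)\notin\{0,1,2,\ldots\}\quad\text{for every dense flat $X$ of }\A_\infty .
\end{equation}
Let $\Omega^p$ be the space of rational $p$-forms which are regular on $M$.

\begin{proposition}\label{poles}
If \eqref{nonres} holds, then $\Omega^r=A^r+\nabla\Omega^{r-1}$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. A regular function on $M$ can be written as
$P/(\alpha_0^{m_0}\cdots\alpha_n^{m_n})$ with integers $m_j\ge0$. Since
$\alpha_0=1$, we may take $m_0$ so large that $e=m_0+\cdots+m_n\ge\deg P$. The
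polynomials of degree at most $e$ are spanned by the powers $v^e$ with
$\deg v\le1$. By continuity it suffices to use those $v$ which are not scalar
multiples of any of $\alpha_0,\ldots,\alpha_n$. Any nonzero monomial in $A^r$
generates $\Omega^r$ over the regular functions. So it is enough to prove, for
such $v$, that
\[
gA^r\subseteq A^r+\nabla\Omega^{r-1},\qquad\text{where}\quad
g=\frac{v^e}{\alpha_0^{m_0}\cdots\alpha_n^{m_n}} .
\]
We use induction on $e$. If $e=0$ then $g=1$. Let $e>0$ and choose $i$ with
$m_i>0$.

On the affine chart $\PP^r-\{v=0\}$, the functions $a_j=\alpha_j/v$ for
$0\le j\le n$ have degree one and define an arrangement $\B$ of rank $r$. Its
algebra $A^\cdot(\B)$ is generated by the forms
\[
\theta_j=da_j/a_j=\om_j-dv/v ,
\]
and it contains $A^\cdot$ because $\om_j=\theta_j-\theta_0$. Give $\B$ the
weights $\mu_j=\la_j-m_j$. By \eqref{nonres}, no dense flat of $\B$ has weight
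zero. Since $\sum_{j=0}^n\la_j=0$ and $g=\prod_j a_j^{-m_j}$, we have
\[
\theta_\mu:=\sum_{j=0}^n\mu_j\theta_j=\om_\la+dg/g .
\]
Apply Proposition~\ref{span}(i) to $\B$, $\mu$ and the hyperplane $a_i=0$, and
expand the flag forms into monomials. Every element of $A^r$ is then a linear
combination of forms of the following two kinds.

\smallskip
(a) \emph{Forms $\theta_\mu\zeta$ with $\zeta\in A^{r-1}(\B)$.} As $\zeta$ is
closed, $g\,\theta_\mu\zeta=\nabla(g\zeta)$. Moreover
$\zeta\in A^{r-1}+(dv/v)A^{r-2}$, and the factor $v^e$ of $g$ cancels the pole
along $v=0$. Hence $g\zeta\in\Omega^{r-1}$.

\smallskip
(b) \emph{Monomials $\eta=\theta_{j_1}\cdots\theta_{j_r}$ such that
$a_{j_1},\ldots,a_{j_r}$ have a single common zero, at which $a_i\ne0$.} Write
$a_i=c+\sum_sc_sa_{j_s}$, where $c\ne0$. Then
$\theta_i=\sum_s(c_sa_{j_s}/a_i)\theta_{j_s}$, and so
\[
(\theta_{j_1}-\theta_i)\cdots(\theta_{j_r}-\theta_i)
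=\Bigl(1-\sum_s\frac{c_sa_{j_s}}{a_i}\Bigr)\eta=\frac{c}{a_i}\,\eta .
\]
The left side lies in $A^r$, because $\theta_j-\theta_i=\om_j-\om_i$. Thus
$g\eta\in(ga_i)A^r$. The function $ga_i$ is obtained from $g$ by lowering $m_i$
and $e$ by one, so the induction hypothesis applies.
\end{proof}

\section{The basis for $H^r(M,\calL_\la)$}

We use three general facts.

\begin{enumerate}
\item[(F1)] The space $M$ has the homotopy type of a finite CW complex. Rank one
local systems on $M$ correspond bijectively to their monodromies
$t=(t_1,\ldots,t_n)\in(\C^*)^n$ about the hyperplanes.
\item[(F2)] (Cartan's Theorem~B \cite[Ch.~VII]{Hor1}.) On a closed complex
submanifold of $\C^N$, coherent analytic sheaves have no higher cohomology, and
every holomorphic function is the restriction of an entire function.
\item[(F3)] (The Gysin sequence; see \cite[Thm.~4]{Coh1}.) Let $M'$ and $M''$ be
the complements of $\A'$ and $\A''$, so that $M=M'-M''$. A local system $\calL$
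on $M'$ and its restrictions give an exact sequence
\[
\cdots\to H^q(M',\calL)\to H^q(M,\calL)\to H^{q-1}(M'',\calL)\to
H^{q+1}(M',\calL)\to\cdots .
\]
\end{enumerate}

The next lemma is a weak form of the algebraic de Rham theorem \cite{Del1}, for
which a standard approximation argument suffices.

\begin{lemma}\label{onto}
Every class in $H^r(M,\calL_\la)$ is represented by a form in $\Omega^r$.
\end{lemma}

\begin{proof}
The map $x\mapsto(x,1/\prod_i\alpha_i(x))$ embeds $M$ as a closed submanifold of
$\C^{r+1}$. The sheaves of holomorphic forms, with differential $\nabla$,
resolve $\calL_\la$. So by (F2) every class is represented by a form
$f\,dx_1\cdots dx_r$, where $f$ is the restriction of an entire function on
$\C^{r+1}$. The Taylor polynomials of this function give forms in $\Omega^r$
which converge to the given form uniformly on compact sets. Their classes
converge too, since the coordinates of a class are its integrals over finitely
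many compact twisted cycles. Hence the image of $\Omega^r$ is a dense subspace
of the finite dimensional space $H^r(M,\calL_\la)$, and so equals it.
\end{proof}

The following bound is a known consequence of generic vanishing
\cite{Koh1}. Here it comes from the recursion of section~2.

\begin{lemma}\label{count}
Every rank one local system $\calL$ on $M$ has
$\dim H^r(M,\calL)\ge|\bnbc(\A)|$.
\end{lemma}

\begin{proof}
Let $b_q(t)$ be the dimension of the $q$th cohomology for the monodromy $t$.
Call $t$ \emph{generic} if its coordinates are algebraically independent over
$\mathbb Q$. By (F1) the cohomology is computed by a finite complex of matrices
whose entries are integral Laurent polynomials in $t$. A minor which vanishes at
a generic point vanishes identically. So $b_q(t)$ takes its minimum $b_q$ at
every generic $t$. Also $\sum_q(-1)^qb_q(t)$ is constant. It suffices to prove,
by induction on $n$, that $b_r=|\bnbc(\A)|$ and $b_q=0$ for $q\ne r$.

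If $n=0$, then $M$ is a point. If $H_n$ is a separator, then
$M\cong M''\times\C^*$, with $\alpha_n$ as the last coordinate. By the K\"unneth
formula all cohomology vanishes when $t_n\ne1$, in agreement with
Lemma~\ref{recursion}.

Otherwise take a generic local system on $M'$. Its restriction to $M$ has
monodromy $t=(t_1,\ldots,t_{n-1},1)$. Its restriction to $M''$ is generic,
because the monodromies there are products of disjoint nonempty sets of the
$t_i$ with $i<n$. Induction, (F3) and Lemma~\ref{recursion} give $b_q(t)=0$ for
$q\ne r$ and
\[
b_r(t)=|\bnbc(\A')|+|\bnbc(\A'')|=|\bnbc(\A)| .
\]
By minimality $b_q=0$ for $q\ne r$. Comparing alternating sums gives
$b_r=b_r(t)$.
\end{proof}

\begin{theorem}[Falk, Terao]\label{main}
Let $\A$ be a linearly ordered arrangement of rank $r$ in $\C^\ell$. Assume that
$\la(X)\notin\{0,1,2,\ldots\}$ for every dense flat $X$ of $\A_\infty$. Then the
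classes $[\Xi(B)]$, $B\in\bnbc(\A)$, form a basis for $H^r(M,\calL_\la)$.
\end{theorem}

\begin{proof}
In suitable coordinates the $\alpha_i$ involve only $r$ variables, and
$M=M_0\times\C^{\ell-r}$, where $M_0$ is the complement of the arrangement they
define in $\C^r$. The hypothesis passes to that arrangement, since each dense
flat of its projective closure gives one of $\A_\infty$ with the same equations.
The $\bnbc$-bases, the forms and the cohomology are unchanged. So we may assume
$r=\ell$.

By Lemma~\ref{onto} and Proposition~\ref{poles}, $A^r$ maps onto
$H^r(M,\calL_\la)$. The subspace $\om_\la A^{r-1}=\nabla A^{r-1}$ maps to zero.
Hence the classes $[\Xi(B)]$ span, by Proposition~\ref{span}(ii). By
Lemma~\ref{count} they are a basis.
\end{proof}

\begin{remark}
It follows that $A^r/\om_\la A^{r-1}\to H^r(M,\calL_\la)$ is an isomorphism,
since it takes a spanning family to a basis. Thus, under \eqref{nonres}, the top
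degree case of the comparison theorem of \cite{ESV1,STV1} is a consequence of
the proof. We have not treated the lower degrees, which Theorem~\ref{main} does
not involve.
\end{remark}

\end{document}
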